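# A strict and global deformation theory for Dirac–Jacobi structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tortorella showed that the Dirac–Jacobi structures transverse to a fixed complement of a Dirac–Jacobi structure $A$ are the Maurer–Cartan elements of a cubic $L_\infty$ algebra. We remove both the cubic term and the transversality restriction. After pull-back along a vector bundle, every Dirac–Jacobi structure has an involutive complement. The resulting differential graded Lie algebra is unique up to strict isomorphism and is quasi-isomorphic to Tortorella's algebra. For one explicit vector bundle, its regular Maurer–Cartan elements describe exactly the Dirac–Jacobi structures stably homotopic to $A$. These include all smooth deformations of $A$, however large.

## 1. Introduction

Let $(E;L)$ be a Courant–Jacobi algebroid over a manifold $M$, and let $A\subset E$ be a Dirac–Jacobi structure of rank $n$. Write $\Omega(A)=\Gamma(\wedge^\bullet A^*\otimes L)$. A *complement* always means a Lagrangian complement. We abbreviate Maurer–Cartan to MC and differential graded Lie algebra to dgla.

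### 1.1 Known results

**Theorem T** (Tortorella [T, Theorems B, C, D]).

1. Each complement $B$ of $A$ defines a cubic $L_\infty$ algebra $\mathfrak l_B$ on $\Omega(A)[1]$ with differential $d_A$. It is a dgla if and only if $B$ is involutive.
2. Two complements give $L_\infty$-isomorphic algebras. The isomorphism is local, and its linear part is the identity.
3. The map $\eta\mapsto \operatorname{Gr}(\eta)=\{a+\iota_a\eta\}$ is a bijection from the MC elements of $\mathfrak l_B$ to the Dirac–Jacobi structures transverse to $B$.

For Dirac structures, the corresponding results are due to Liu–Weinstein–Xu [LWX], Roytenberg [R], Keller–Waldmann [KW], Frégier–Zambon [FZ] and Gualtieri–Matviichuk–Scott [GMS]. Since [T], Singh–Zambon [SZ] have identified the gauge flow for Dirac structures with the action of inner automorphisms, as long as the structure stays transverse to $B$. Cueca–Schnitzer [CS] have extended the theory to Lagrangian $NQ$-submanifolds.

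Two limitations remain.

* One obtains a dgla on $\Omega(A)[1]$ in this way only if $A$ has an involutive complement. Ariel, Rubio and Zambon [ARZ] recently studied this existence problem. They prove local existence in exact Courant algebroids and construct a cohomological obstruction. They also give many examples with no involutive complement, such as the diagonal in $\mathfrak g\oplus\bar{\mathfrak g}$ for $\mathfrak g$ compact semisimple.
* Only structures transverse to $B$ are described. A smooth deformation of $A$ can leave this set for every choice of $B$ (Theorem 3(b)).

### 1.2 New results

For a vector bundle $W$, put $W^\dagger=\operatorname{Hom}(W,L)$ and $H(W)=W\oplus W^\dagger$, with pairing $\langle w+\alpha,w'+\alpha'\rangle=\alpha(w')+\alpha'(w)$. Put $S_m=(\mathbb R\oplus L)^{\oplus m}$.

Let $p:V\to M$ be a vector bundle. Then $E$ pulls back to a Courant–Jacobi algebroid $\tilde E$ over the total space of $V$, and each Lagrangian subbundle $F\subset E$ pulls back to $\tilde F\subset\tilde E$ (see §3). Along the zero section,
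$$\tilde E|_M=E\oplus H(V),\qquad \tilde F|_M=F\oplus V.$$

A Lagrangian subbundle $C\subset E\oplus H(V)$ is *regular* if $C\cap V^\dagger=0$. Its *reduction* is then the Lagrangian subbundle
$$r(C)=\operatorname{pr}_E\big(C\cap(E\oplus V^\dagger)\big)\subset E.$$
We use the same terms for a Lagrangian subbundle of $\tilde E$, by restricting it to $M$. All germs are germs along $M$. Let $\mathcal G$ be the group of germs of automorphisms of $\tilde E$ generated by the flows of time-dependent sections vanishing on $M$.

**Theorem 1 (the cubic term can be removed).** Let $m\ge0$ and $V=A^\dagger\oplus S_m$.

(a) Near $M$, the structure $\tilde A$ has an involutive complement $\mathcal B$. It can be chosen *standard*, which is a normalisation of $\mathcal B|_M$ defined in §4.

(b) Any two standard involutive complements are related by an element of $\mathcal G$ preserving $\tilde A$. Hence the dgla of germs
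$$\mathfrak g_m=\big(\Omega(\tilde A)[1],\,d_{\tilde A},\,[\cdot,\cdot]_{\mathcal B}\big)$$
depends, up to strict isomorphism, only on $(E;L)$, $A$ and $m$.

(c) For every complement $B$ of $A$ there is an $L_\infty$ quasi-isomorphism $\mathfrak l_B\to\mathfrak g_m$.

In particular, every Manin pair $(E,A)$ extends to a Manin triple after pull-back to a neighbourhood of the zero section of $A^*$. This applies to all the examples in [ARZ] that have no Dirac complement.

Let $\mathrm{MC}^{\rm reg}(\mathfrak g_m)$ be the set of solutions of $d\eta+\frac12[\eta,\eta]=0$ whose graph is regular. Regularity is a pointwise open condition on $\eta|_M$, and it holds for $\eta=0$. Put $R(\eta)=r(\operatorname{Gr}\eta)$, so that $R(0)=A$.

Two Lagrangian subbundles $F,F'\subset E$ are *stably homotopic* if, for some vector bundle $W$, a smooth path of Lagrangian subbundles of $E\oplus H(W)$ joins $F\oplus W$ to $F'\oplus W$. Let $\mathcal D_A$ be the set of Dirac–Jacobi structures stably homotopic to $A$. It contains every structure described by Theorem T, for every $B$. It also contains every structure joined to $A$ by a smooth path.

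A *gauge path* is a smooth path of MC elements with $\dot\eta_t=d\lambda_t+[\eta_t,\lambda_t]$ for a smooth family of $1$-forms $\lambda_t$. An *inner isotopy* is a path of Dirac–Jacobi structures produced by the flow of a time-dependent section of $E$. All paths are parametrised by $[0,1]$.

**Theorem 2 (one dgla controls all large deformations).** Let $2m>\dim M$.

(a) The image of $R$ on $\mathrm{MC}^{\rm reg}(\mathfrak g_m)$ is exactly $\mathcal D_A$.

(b) $R(\eta)=R(\eta')$ if and only if an element of $\mathcal G$ carries $\operatorname{Gr}\eta$ to $\operatorname{Gr}\eta'$.

If $M$ is compact, the following also hold.

(c) Every smooth path of Dirac–Jacobi structures starting at $R(\eta_0)$ lifts to a smooth path in $\mathrm{MC}^{\rm reg}(\mathfrak g_m)$ starting at $\eta_0$.

(d) A smooth path $\eta_t$ in $\mathrm{MC}^{\rm reg}(\mathfrak g_m)$ is a gauge path if and only if $R(\eta_t)$ is an inner isotopy.

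(e) $R$ induces a bijection
$$\mathrm{MC}^{\rm reg}(\mathfrak g_m)\big/(\text{regular gauge paths and }\mathcal G)\ \cong\ \mathcal D_A\big/(\text{inner isotopy}).$$

**Theorem 3 (sharpness).**

(a) For every $n\ge3$ there is a Dirac structure $A$ of rank $n$ with two properties. No $\mathfrak l_B$ is $L_\infty$-isomorphic to a dgla. Moreover, $\tilde A$ has no involutive complement near $M$ unless $\operatorname{rank}V>n-\sqrt{6n}$. Thus the rank $n$ in Theorem 1, for $m=0$, is asymptotically optimal.

(b) Let $M$ be the $2$-torus and $A=TM\subset TM\oplus T^*M$. Some smooth deformation of $A$ ends at a structure that is transverse to no complement of $A$. The set $\mathcal D_A$ contains infinitely many path components of the space of Dirac structures, and omits infinitely many others.

To my knowledge, Theorems 1 and 2 are new even for Dirac structures in ordinary Courant algebroids.

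**Sources of the methods.** When $M$ is a point, Theorem 1(a),(b) is closely related to the existence and uniqueness of canonical dynamical $r$-matrices [AM, P]. Proposition 6 adapts the Euler-like section method of [BLM, BBLM], which Schnitzer [S] applied to the omni-Lie algebroid. Section 5 is a skew-symmetric analogue of the Giroux–Latour theorem and of homotopy lifting for generating functions (see [ACGK]). It uses chains of transverse Lagrangians, as in Barge–Lannes [BL].

## 2. Preliminaries

We write $\langle\cdot,\cdot\rangle$, $[\![\cdot,\cdot]\!]$ and $\nabla:E\to DL$ for the structure maps, and $\rho$ for the anchor. For a function $f$ and $\lambda\in\Gamma(L)$, define $df\otimes\lambda\in\Gamma(E)$ by $\langle df\otimes\lambda,e\rangle=(\rho(e)f)\lambda$. The axioms [T, §2] give
$$\nabla_a\langle b,c\rangle=\langle[\![a,b]\!],c\rangle+\langle b,[\![a,c]\!]\rangle=\langle a,[\![b,c]\!]+[\![c,b]\!]\rangle,\tag{1}$$
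$$[\![a,fb]\!]=f[\![a,b]\!]+(\rho(a)f)b,\qquad [\![fa,b]\!]=f[\![a,b]\!]-(\rho(b)f)a+df\otimes\langle a,b\rangle.\tag{2}$$

Every Lagrangian subbundle has a complement, and its complements form an affine space.

**The brackets of $\mathfrak l_B$.** Identify $B$ with $A^\dagger$. In the shifted convention of [T, §4.2], the brackets $\mu_k$ are derivations of the $\Gamma(\wedge A^*)$-module $\Omega(A)$ in each entry. They are therefore determined by their values on forms of degree at most $1$. For $\mu_2$ and $\mu_3$, the only such values that do not vanish for degree reasons are
$$\mu_2(\alpha,\lambda)=-\nabla_\alpha\lambda,\quad \mu_2(\alpha,\beta)=-\langle[\![\alpha,\beta]\!],\cdot\rangle|_A,\quad \mu_3(\alpha,\beta,\gamma)=\langle[\![\alpha,\beta]\!],\gamma\rangle,\tag{3}$$
where $\alpha,\beta,\gamma\in\Gamma(B)$ and $\lambda\in\Gamma(L)$.

**Flows.** For $s\in\Gamma(E)$, the pair $([\![s,\cdot]\!],\nabla_s)$ is an infinitesimal automorphism of $(E;L)$. A time-dependent section $s_t$ therefore has a flow $\Phi_t$ by automorphisms, defined wherever the flow of $\rho(s_t)$ is. We let automorphisms act on sections, and hence on subbundles, with the convention
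$$\tfrac{d}{dt}\Phi_t\sigma=\Phi_t[\![s_t,\sigma]\!].$$

**Velocities.** A smooth path $C_t$ of Dirac–Jacobi structures has a velocity $\dot C_t\in\Omega^2(C_t)$. It is given by $\dot C_t(c_t,c'_t)=\langle\dot c_t,c'_t\rangle$ for smooth families $c_t,c'_t\in\Gamma(C_t)$. The velocity is closed: locally, write $C_t$ as a graph over $C_{t_0}$ and differentiate the MC equation at $t_0$.

For a Dirac–Jacobi structure $C$ and $s\in\Gamma(E)$, equation (1) gives
$$\big(d_C\langle s,\cdot\rangle\big)(c,c')=\nabla_c\langle s,c'\rangle-\nabla_{c'}\langle s,c\rangle-\langle s,[\![c,c']\!]\rangle=-\langle[\![s,c]\!],c'\rangle.\tag{4}$$
Since $\frac d{dt}(\Phi_tc_t)=\Phi_t(\dot c_t+[\![s_t,c_t]\!])$, it follows that
$$\Phi_tC_t\text{ is constant}\iff \dot C_t=d_{C_t}\langle s_t,\cdot\rangle.\tag{5}$$

Call a path *exact* if $\dot C_t=d_{C_t}\lambda_t$ for a smooth family $\lambda_t$. By (5), on a compact manifold the exact paths are precisely the inner isotopies $C_t=\Phi_t^{-1}C_0$.

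## 3. Pull-back along a vector bundle

### 3.1 The algebroid $\tilde E$

We use two published constructions.

* By [Gr, Theorem 12.1], $(E;L)$ is equivalent to a homogeneous Courant algebroid $\hat E$ over $L^*\setminus0$. Here $\mathbb R^\times$ preserves the bracket and anchor and rescales the pairing. Sections of $E$ are the invariant sections, and sections of $L$ are the functions of degree one.
* By [LM], a Courant algebroid $\hat E$ has a natural pull-back $\mathcal C/\mathcal C^\perp$ along a submersion $\hat p$ with domain $N$, where
$$\mathcal C=\{(e,X,\xi)\in\hat p^*\hat E\oplus TN\oplus T^*N: d\hat p(X)=\rho(e)\}.$$
For a product projection with fibre $\mathbb R^k$, this is the product of $\hat E$ with the standard Courant algebroid of $\mathbb R^k$.

Apply the second construction to $\hat p:V\times_M(L^*\setminus0)\to L^*\setminus 0$. This map is equivariant, so the pull-back is homogeneous. It descends to a Courant–Jacobi algebroid $(\tilde E;p^*L)$ over $V$. We write $L$ also for $p^*L$.

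In a local trivialisation of $V$ with fibre coordinates $y^a$, the bundle $\tilde E$ is spanned by the sections
$$e\in\Gamma(E),\qquad \partial_a,\qquad dy^a\otimes\lambda\quad(\lambda\in\Gamma(L)),$$
which we call *$y$-independent*. They are represented by $(e,\rho(e),0)$, $(0,\partial_a,0)$ and $(0,0,\lambda\,dy^a)$. The product description gives the following properties.

* The pairing is that of $E\oplus H(V)$.
* $\nabla_e$ acts at fixed $y$, and $\nabla_{\partial_a}=\partial/\partial y^a$, and $\nabla_{dy^a\otimes\lambda}=0$.
* The bracket of two sections of $E$ is their bracket in $E$.
* $[\![\partial_a,\sigma]\!]=0$ for every $y$-independent $\sigma$.

A change of trivialisation changes $e$ by a vertical vector field vanishing on $M$. Hence three things are canonical: the vertical bundle $\mathcal V=\operatorname{span}(\partial_a)$, the isomorphism $\mathcal V^\perp/\mathcal V=p^*E$, and the splitting $\tilde E|_M=E\oplus H(V)$.

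For a Lagrangian $F\subset E$, let $\tilde F\subset\mathcal V^\perp$ be the preimage of $p^*F$. It is locally spanned by $\Gamma(F)$ and the $\partial_a$. So it is Lagrangian, and it is involutive if and only if $F$ is.

### 3.2 The group $\mathcal G$ along $M$

Suppose that $s_t$ vanishes on $M$. Its flow exists near $M$ for $t\in[0,1]$ and acts trivially on $M$ and on $L|_M$. Write $s_t=\sum y^as_a$ locally. By (2), along $M$ we have
$$[\![s_t,\sigma]\!]=-\sum(\rho(\sigma)y^a)\,s_a+\sum dy^a\otimes\langle s_a,\sigma\rangle.\tag{6}$$
This operator maps $E\oplus V^\dagger$ into $V^\dagger$. Thus, for $\Phi\in\mathcal G$, the induced isometry $\bar\Phi$ of $\tilde E|_M$ preserves $V^\dagger$ and $E\oplus V^\dagger$, and induces the identity on their quotient $E$. In particular, **$\mathcal G$ preserves regularity and reductions.**

Let $\theta:V\to E$ be a bundle map, and let $\omega:V\to V^\dagger$ be skew. Write $\theta^\dagger:E\to V^\dagger$ for the transpose. Choose a section $s$, depending linearly on $(\theta,\omega)$, that vanishes on $M$ and has normal derivative $-\theta-\frac12\omega$. Let $\Phi_{\theta,\omega}\in\mathcal G$ be its time-one flow.

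For this section, (6) is the nilpotent map $e+v+\alpha\mapsto\theta v+\omega v-\theta^\dagger e$. Exponentiating shows that $\bar\Phi_{\theta,\omega}$ is
$$T_{\theta,\omega}(e+v+\alpha)=(e+\theta v)+v+\big(\alpha-\theta^\dagger e+\omega v-\tfrac12\theta^\dagger\theta v\big).\tag{7}$$

**Lemma 4.** The regular Lagrangian subbundles of $E\oplus H(V)$ with reduction $F$ are exactly the subbundles $T_{\theta,\omega}(F\oplus V)$. For a smooth path $C_t$ of regular Lagrangians, $(\theta_t,\omega_t)$ can be chosen smoothly. It can be chosen zero at $t=0$ if $V\subset C_0$.

*Proof.* The map $T_{\theta,\omega}$ preserves regularity and reductions, so these subbundles qualify.

Conversely, regularity of $C$ means that the projection $C\to V$ is onto. Choose a splitting $v\mapsto\theta v+v+\beta v$. Isotropy says that $\omega=\beta+\frac12\theta^\dagger\theta$ is skew. The Lagrangian $T_{\theta,\omega}^{-1}C$ contains $V$, so it lies in $V^\perp=E\oplus V$ and equals $r(C)\oplus V$.

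For a path, choose the splitting smoothly. If $V\subset C_0$, take it to be the inclusion at $t=0$. ∎

### 3.3 Dilations and the normal form

Let $\varepsilon=\sum y^a\partial_a$ be the Euler section, and let $\delta_t$ be its flow at time $\log t$. By (2), $\delta_t$ replaces $y$ by $ty$ in coefficient functions, and
$$\delta_te=e,\qquad\delta_t\partial_a=t^{-1}\partial_a,\qquad\delta_t(dy^a\otimes\lambda)=t\,dy^a\otimes\lambda.$$
Consequently, for every section $\sigma$,
$$t\,\delta_t\sigma\ \text{ extends smoothly to }t=0,\text{ with value in }\Gamma(\mathcal V).\tag{8}$$

Let $F$ be Dirac–Jacobi. The projection $P:\tilde F\to p^*F$ and the inclusion $I:F\to\tilde F|_M$ induce chain maps $P^*$ and $I^*$, with $I^*P^*=1$.

**Lemma 5.** On germs of forms on $\tilde F$ we have $1-P^*I^*=dh+hd$, where every form in the image of $h$ vanishes along $M$.

*Proof.* Since $\varepsilon\in\Gamma(\tilde F)$, the maps $\delta_t$ act on $\Omega(\tilde F)$, and $t\frac d{dt}\delta_t=\delta_t(d\iota_\varepsilon+\iota_\varepsilon d)$. This action extends smoothly to $t=0$, with $\delta_0=P^*I^*$. As $I^*\iota_\varepsilon=0$, we can take $h=\int_0^1t^{-1}\delta_t\iota_\varepsilon\,dt$. ∎

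**Proposition 6.** Let $D$ be a regular germ of a Dirac–Jacobi structure in $\tilde E$, and write $D|_M=T_{\theta,\omega}(F\oplus V)$. Then $F=r(D)$ is Dirac–Jacobi, and
$$D=\Phi_{\theta,\omega}\Psi_1^{-1}\tilde F,$$
where $\Psi_t\in\mathcal G$ is a flow with $\bar\Psi_t=1$. The construction depends smoothly on parameters.

*Proof.* Replacing $D$ by $\Phi_{\theta,\omega}^{-1}D$, we may assume $D|_M=F\oplus V$.

First we show that $\delta_tD\to\tilde F$ as $t\to0$. Choose a local frame $c_a,c_i$ of $D$ that restricts on $M$ to $\partial_a,f_i$, where the $f_i$ form a frame of $F$. Then $t\delta_tc_a\to\partial_a$. Writing $c_i=f_i+\sum y^a\sigma_{ia}$ and using (8), we see that $\delta_tc_i$ tends to $f_i$ plus a vertical section. These limits form a frame of $\tilde F$.

Next, apply a bundle projection $\tilde E\to D$ to $\varepsilon$, obtaining $\sigma\in\Gamma(D)$. Since $V\subset D|_M$, the difference $\sigma-\varepsilon$ vanishes to second order on $M$. By (8),
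$$w_t=t^{-1}\delta_t(\sigma-\varepsilon)$$
is smooth for $t\in[0,1]$ and vanishes to second order on $M$. Its flow $\Psi_t$ lies in $\mathcal G$, and $\bar\Psi_t=1$ by (6).

For $c\in\Gamma(D)$ and $t>0$,
$$\tfrac d{dt}\big(\Psi_t\delta_tc\big)=\Psi_t\big([\![w_t,\delta_tc]\!]+t^{-1}\delta_t[\![\varepsilon,c]\!]\big)=t^{-1}\Psi_t\delta_t[\![\sigma,c]\!].$$
The right side is a section of $\Psi_t\delta_tD$, because $D$ is involutive. So $\Psi_t\delta_tD$ is constant on $(0,1]$. Letting $t\to0$ gives $\Psi_1D=\tilde F$. Hence $\tilde F$, and therefore $F$, is involutive. All choices can be made smoothly in parameters. ∎

**Corollary 7.** A smooth path $D_t$ of regular Dirac–Jacobi germs is exact if and only if $F_t=r(D_t)$ is exact. If $F_t$ is constant, then $\dot D_t=d\lambda_t$ for a smooth family $\lambda_t$ vanishing along $M$.

*Proof.* Transport Lemma 5 by the isomorphisms $D_t\cong\tilde F_t$ of Proposition 6. This gives smooth families $P_t^*$, $I_t^*$ and $h_t$. By §3.2, $I_t$ sends $f\in F_t$ to the unique element $f+\alpha\in D_t|_M$ with $\alpha\in V^\dagger$.

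Since $\langle\dot f+\dot\alpha,f'+\alpha'\rangle=\langle\dot f,f'\rangle$, and $\dot D_t$ is closed, we obtain
$$\dot F_t=I_t^*\dot D_t,\qquad \dot D_t=P_t^*\dot F_t+d\,h_t\dot D_t.$$
Both assertions follow. ∎

## 4. Proof of Theorem 1

Give $\mathbb R\oplus L$ the nondegenerate $L$-valued skew form $((u,l),(u',l'))\mapsto ul'-u'l$, and give $S_m$ the orthogonal sum of these forms. Let $V=A^\dagger\oplus S_m$. Call a pair $(\theta,\omega)$ *standard* if:

* $\theta$ vanishes on $S_m$;
* $\theta|_{A^\dagger}$ splits the projection $E\to E/A=A^\dagger$;
* the skew form $\omega$ restricts to the given form on $S_m$.

Standard pairs form a nonempty affine space. A Lagrangian germ $\mathcal B$ is *standard* if $\mathcal B|_M=T_{\theta,\omega}(A\oplus V)$ for a standard pair.

**Proof of (a).** We claim that, for every standard pair,
$$T_{\theta,\omega}(A\oplus V)\cap(A\oplus V)=0.\tag{9}$$
Suppose $T_{\theta,\omega}(a+v)\in A\oplus V$. The $E$-component of (7) gives $\theta v\in A$. Hence $v\in S_m$ and $\theta v=0$. The $V^\dagger$-component then gives $\omega v=\theta^\dagger a$. Evaluating on $S_m$ shows $v=0$, and evaluating on $A^\dagger$ then shows $a=0$. This proves (9).

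The germ $\mathcal B=\Phi_{\theta,\omega}\tilde A$ is involutive, because $\Phi_{\theta,\omega}$ is an automorphism. By (9) it is complementary to $\tilde A$ along $M$, hence near $M$.

**Proof of (b).** By Proposition 6, any standard involutive complement has the form $\Phi_{\theta,\omega}\Psi_1^{-1}\tilde A$ with $(\theta,\omega)$ standard. The path $\Phi_{\theta,\omega}\Psi_t^{-1}\tilde A$ joins it to $\Phi_{\theta,\omega}\tilde A$ without changing its restriction to $M$. Standard pairs form an affine space. So any two standard involutive complements are joined by three consecutive smooth paths of such complements.

Let $\mathcal B_t$ be one of these paths. Its reduction is constantly $A$. By Corollary 7, $\dot{\mathcal B}_t=d\lambda_t$ with $\lambda_t$ vanishing along $M$. Since $\tilde A$ is complementary to $\mathcal B_t$, we have $\lambda_t=\langle s_t,\cdot\rangle$ for a unique $s_t\in\Gamma(\tilde A)$, and $s_t|_M=0$.

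The flow of $s_t$ lies in $\mathcal G$ and preserves $\tilde A$. By (5) it carries $\mathcal B_t$ to $\mathcal B_0$. An automorphism matching the two pairs $(\tilde A,\mathcal B_i)$ induces a strict isomorphism of their dglas.

**Proof of (c).** Choose a subbundle $E'$ with $\mathcal V^\perp=\mathcal V\oplus E'$, so that $E'\cong p^*E$. Then $\mathcal V$ is Lagrangian in $E'^\perp$; choose a complement $\mathcal W$ to it there. The subbundle $B'=p^*B\oplus\mathcal W$ is a complement of $\tilde A$.

We claim that $P^*:\mathfrak l_B\to\mathfrak l_{B'}$ is a strict morphism. For $\alpha\in\Gamma(B)=\Omega^1(A)$, the form $P^*\alpha$ corresponds to the lift $\tilde\alpha\in\Gamma(E')$ of $p^*\alpha$. Locally, $\tilde\alpha$ is $\alpha$ plus a vertical section. By §3.1 and (2),
$$[\![\tilde\alpha,\tilde\beta]\!]\equiv[\![\alpha,\beta]\!]\pmod{\mathcal V},\qquad \nabla_{\tilde\alpha}\,p^*\lambda=p^*\nabla_\alpha\lambda.$$
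Both $\tilde A$ and $E'$ are orthogonal to $\mathcal V$. So (3) shows that $P^*$ intertwines $\mu_2$ and $\mu_3$ on forms of degree at most $1$. The derivation property extends this to all degrees, and $P^*$ is a chain map. This proves the claim.

Now pass to germs, and compose with the $L_\infty$ isomorphism of Theorem T(2) for the complements $B'$ and $\mathcal B$ of $\tilde A$. The result is an $L_\infty$ morphism $\mathfrak l_B\to\mathfrak g_m$ with linear part $P^*$. It is a quasi-isomorphism by Lemma 5. ∎

## 5. Generating forms

This section uses only the pairing on $E$, and the base may have corners. Fix a complement $B$ of $A$ and identify $A=B^\dagger$. A *symplectic bundle* is a vector bundle with a nondegenerate $L$-valued skew form.

A *$W$-presentation* of a Lagrangian $F\subset E$ is a regular Lagrangian $C\subset E\oplus H(W)$ that is complementary to $A\oplus W$ and has $r(C)=F$.

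A *triple* $(Q,\pi,q)$ consists of a surjective bundle map $\pi:Q\to B$, with kernel $U$, and a skew form $q:Q\to Q^\dagger$ with $U\cap\ker q=0$. It *generates*
$$F=\{\pi x+a:\ x\in Q,\ a\in A,\ qx=\pi^\dagger a\}.$$

These notions are equivalent. For $Q=B\oplus W^\dagger$ we have $Q^\dagger=A\oplus W$, and the complements of $A\oplus W$ are the graphs of skew forms $q$ on $Q$. Such a graph is regular exactly when $W^\dagger\cap\ker q=0$, and its reduction is then the bundle $F$ above. Splitting $\pi$ puts every triple in this form, with $W=U^\dagger$.

We record three facts about triples.

**(G1)** Let $q$ be nondegenerate on a subbundle $S\subset U$. Then $Q=S^\perp\oplus S$, and $(S^\perp,\pi,q)$ is a triple generating the same $F$. Indeed, $qx=\pi^\dagger a$ forces $x\in S^\perp$. Conversely, we may add any symplectic bundle to a triple without changing $F$.

**(G2)** The radical of $q|_U$ is isomorphic to $F\cap A$, by the map $u\mapsto a$ with $qu=\pi^\dagger a$. In particular, $\operatorname{rank}(q|_U)\ge\operatorname{rank}U-n$ at every point.

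**(G3)** Put $Q_0=B\oplus W^\dagger$, with projection $\pi_0:Q_0\to B$. Consider triples for $E\oplus H(W)$, with $(A\oplus W,Q_0)$ in place of $(A,B)$. If such a triple $(Q,\pi_1,q)$ generates a regular Lagrangian $C$, then $(Q,\pi_0\pi_1,q)$ is a triple generating $r(C)$.

To check (G3), suppose $qx=0$ and $\pi_0\pi_1x=0$. Then $\pi_1x\in C\cap W^\dagger=0$, so $x=0$. The statement about $r(C)$ follows directly from the definitions.

**Lemma 8.** Let $A=X_0,X_1,\dots,X_\ell=F$ be Lagrangian subbundles, each complementary to the next. Then $F$ has a presentation.

*Proof.* Put $W=X_1\oplus\dots\oplus X_{\ell-1}$, and define
$$\theta w=\sum_iw_i,\qquad(\beta w)(w')=-\sum_{i<j}\langle w_j,w_i'\rangle.$$
Each $X_i$ is isotropic, so $\omega=\beta+\frac12\theta^\dagger\theta$ is skew. The Lagrangian $T_{\theta,\omega}(F\oplus W)$ is regular with reduction $F$. It remains to show that it is complementary to $A\oplus W$.

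Suppose $T_{\theta,\omega}(f+w)\in A\oplus W$, and put $x_i=f+\sum_{j>i}w_j$ for $0\le i<\ell$. The $E$-component gives $x_0\in X_0$. The $W^\dagger$-component gives $x_i\in X_i^\perp=X_i$ for $i\ge1$.

Thus $f=x_{\ell-1}\in X_{\ell-1}\cap X_\ell=0$. If $x_i=0$, then $x_{i-1}=w_i\in X_{i-1}\cap X_i=0$. By descending induction, $w=0$. ∎

The next lemma lets us bound the rank of a presentation.

**Lemma 9.** Let $(Q,\pi,q)$ be a triple over a base $X$, with $\operatorname{rank}U>n+\dim X$. Then there is an embedding $S_1\to U$ that pulls $q$ back to the standard form. If $X=K\times[0,1]$, any such embedding over $K\times\{0\}$ extends over $X$.

*Proof.* We first find a section $e$ of $U$ such that $q(e,\cdot)|_U$ is nowhere zero. Choose sections $e_1,\dots,e_N$ spanning $U$. For $c\in\mathbb R^N$, put
$$e^c=e_0+\tau\sum c_ie_i.$$
In the absolute case take $e_0=0$ and $\tau=1$. In the relative case take $\tau=t$, and let $e_0$ extend the given image of $(1,0)\in S_1$.

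Where $\tau>0$, the map $(x,c)\mapsto q(e^c(x),\cdot)|_U$ has $c$-derivative of rank greater than $\dim X$, by (G2). Its zero set is therefore covered by countably many submanifolds of dimension less than $N$. Their projections to $\mathbb R^N$ have measure zero, so $e=e^c$ works for almost every $c$.

The map $q(e,\cdot):U\to L$ is now onto. Choose a splitting $f:L\to U$, extending the given one in the relative case. Then $(u,l)\mapsto ue+f(l)$ is the required embedding. ∎

**Proposition 10 (path lifting).** Let the base $K$ be compact, possibly with boundary, and let $\operatorname{rank}W\ge n+\dim K$. Let $F_t$ be a smooth path of Lagrangian subbundles. Every $W$-presentation $C_0$ of $F_0$ extends to a smooth path of $W$-presentations of $F_t$.

*Proof.* Let $(Q_0,\pi_0,q_0)$ be the triple corresponding to $C_0$. By Lemma 4, $C_0=T_{\theta,\omega}(F_0\oplus W)$. Put $C'_t=T_{\theta,\omega}(F_t\oplus W)$. These Lagrangians are regular with reduction $F_t$, but they need not be complementary to $A\oplus W$.

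*Step 1: a lift of large rank.* Regard $(C'_t)$ as one subbundle over the compact base $K\times[0,1]$. The subbundles $(C'_{ut})$, for $0\le u\le1$, join it to the constant subbundle $C_0$. By compactness, sufficiently close members of this family have a common complement. Also, $C_0$ is complementary to $A\oplus W$.

So a finite chain of consecutively complementary Lagrangians joins $A\oplus W$ to $(C'_t)$. Lemma 8, applied in $E\oplus H(W)$, gives a triple $(Q,\pi_1,q)$ over $K\times[0,1]$ generating $(C'_t)$. By (G3), $(Q,\pi_0\pi_1,q)$ generates $(F_t)$.

*Step 2: its value at $t=0$.* Since $C_0\cap(A\oplus W)=0$, (G2) shows that $S=\ker\pi_1$ is symplectic at $t=0$. The map $\pi_1:S^\perp\to Q_0$ is then an isomorphism.

For $x\in S^\perp$ we have $qx=\pi_1^\dagger z$ with $\pi_1x+z\in C_0$, so $z=q_0\pi_1x$. Thus the triple at $t=0$ is $(Q_0,\pi_0,q_0)\oplus S$.

Every symplectic bundle $S$ is an orthogonal summand of some $S_j$. Indeed, the sum of $S$ and its opposite has a Lagrangian diagonal $\Delta$, so it is isomorphic to $\Delta\oplus\Delta^\dagger$ with the canonical skew form. Now add $\Delta'\oplus\Delta'^\dagger$, where $\Delta\oplus\Delta'$ is trivial. By (G1), we may therefore assume that the triple at $t=0$ is $(Q_0,\pi_0,q_0)\oplus S_j$.

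*Step 3: reducing the rank.* While $j\ge1$,
$$\operatorname{rank}U\ge\operatorname{rank}W+2>n+\dim(K\times[0,1]).$$
By Lemma 9, the last summand $S_1$ extends over $K\times[0,1]$. Split it off using (G1). After $j$ such steps, we have a triple generating $(F_t)$ that equals $(Q_0,\pi_0,q_0)$ at $t=0$.

Extend the splitting of $\pi_0$ over $K\times[0,1]$, and trivialise the kernel in the $t$-direction. This gives a smooth path of forms $q_t$ on $Q_0$ starting at $q_0$. Their graphs are the required presentations. ∎

**Proposition 11.** Let $M$ be any manifold, $2m>\dim M$ and $V=A^\dagger\oplus S_m$. Every Lagrangian $F$ stably homotopic to $A$ has a $V$-presentation.

*Proof.* Suppose first that a smooth path $F_t$ joins $A$ to $F$ in $E$. By (9), $A$ has a $V$-presentation $C^0$. If $M$ is compact, apply Proposition 10.

Otherwise, exhaust $M$ by compact domains $K_i\subset\operatorname{int}K_{i+1}$, with $K_i=\emptyset$ for $i\le0$. Put $\tau_0=0$. For $i\ge1$ choose $\tau_i:M\to[0,1]$, equal to $1$ on $K_i$ and supported in $K_{i+1}$. Assume inductively that $C^i$ presents the subbundle $x\mapsto F_{\tau_i(x)}(x)$.

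The path $u\mapsto F_{(1-u)\tau_i+u\tau_{i+1}}$ is constant outside $Z=K_{i+2}\setminus\operatorname{int}K_i$. Lift it over $K_{i+3}$ to a path $C_u$ starting at $C^i$. Choose $\chi:M\to[0,1]$, equal to $1$ on $Z$ and supported in $\operatorname{int}K_{i+3}\setminus K_{i-1}$.

Then $C^{i+1}(x)=C_{\chi(x)}(x)$, extended by $C^i$, presents $F_{\tau_{i+1}}$ and agrees with $C^i$ on $K_{i-1}$. The sequence is eventually constant on each compact set, and its limit presents $F$.

In general, $F\oplus W$ is homotopic to $A\oplus W$ for some $W$. Enlarging $W$, we may assume it is trivial of rank $j$. Apply the case just proved in $E\oplus H(W)$, and then (G3). This gives a triple generating $F$ with kernel
$$U\cong(A\oplus W)\oplus S_m\oplus W^\dagger\cong V^\dagger\oplus S_j.$$
Applying Lemma 9 and (G1) $j$ times gives a triple generating $F$ whose kernel $U'$ satisfies $U'\oplus S_j\cong V^\dagger\oplus S_j$.

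Since $\operatorname{rank}U'>\dim M$, the line bundle summands can be cancelled one at a time. Indeed, tensoring reduces this to the case of a trivial line. In that case, any two nowhere-zero sections of a bundle of rank at least $\dim M+2$ are homotopic through such sections, so their complements are isomorphic. Hence $U'\cong V^\dagger$, and $F$ has a $V$-presentation. ∎

## 6. Proof of Theorem 2

Write $\mathcal B|_M=T(A\oplus V)$, where $T=T_{\theta,\omega}$ for a standard pair. Apply Theorem T(3) to $\tilde A$ and $\mathcal B$ near $M$. It identifies $\mathrm{MC}^{\rm reg}(\mathfrak g_m)$ with the regular Dirac–Jacobi germs $D$ complementary to $\mathcal B$. Equivalently, these are the Dirac–Jacobi germs for which $T^{-1}(D|_M)$ is a $V$-presentation.

**(a)** Let $D$ be such a germ, and put $F=r(D)$. By Proposition 6, $F$ is Dirac–Jacobi. The bundles $D|_M$ and $A\oplus V$ are both complements of $\mathcal B|_M$, so they are homotopic. By Lemma 4, $D|_M=T_{\theta',\omega'}(F\oplus V)$. Scaling $(\theta',\omega')$ to zero joins it to $F\oplus V$. Hence $F\in\mathcal D_A$.

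Conversely, let $F\in\mathcal D_A$. Proposition 11 gives a $V$-presentation $C$ of $F$. By Lemma 4, $TC=T_{\theta',\omega'}(F\oplus V)$ for some $(\theta',\omega')$. Then $D=\Phi_{\theta',\omega'}\tilde F$ is a Dirac–Jacobi germ with $D|_M=TC$. So $D=\operatorname{Gr}\eta$ for a regular MC element $\eta$, and $R(\eta)=F$.

**(b)** The group $\mathcal G$ preserves reductions. Conversely, by Proposition 6, every regular Dirac–Jacobi germ with reduction $F$ lies in the $\mathcal G$-orbit of $\tilde F$.

**(c)** Let $F_t$ be the given path. Write $D_0=\operatorname{Gr}\eta_0=\Phi\tilde F_0$ with $\Phi\in\mathcal G$. By Proposition 10, the presentation $C_0=T^{-1}(D_0|_M)$ extends to a smooth path of presentations $C_t$ of $F_t$.

The regular Lagrangians $\bar\Phi^{-1}TC_t$ have reduction $F_t$, and equal $F_0\oplus V$ at $t=0$. By Lemma 4 they are of the form $T_{\theta_t,\omega_t}(F_t\oplus V)$, with $(\theta_t,\omega_t)$ smooth and $(\theta_0,\omega_0)=0$. Then
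$$D_t=\Phi\,\Phi_{\theta_t,\omega_t}\tilde F_t$$
is a smooth path of Dirac–Jacobi germs starting at $D_0$, with $D_t|_M=TC_t$. This is the required lift.

**(d)** Put $D_t=\operatorname{Gr}\eta_t$, and identify $D_t$ with $\tilde A$ by $a\mapsto a+\iota_a\eta_t$. Under this identification, $\dot D_t=\dot\eta_t$.

Let $\lambda\in\Omega^1(\tilde A)=\Gamma(\mathcal B)$. By (4) and the involutivity of $\mathcal B$,
$$(d_{D_t}\lambda)(a,a')=(d\lambda)(a,a')-\langle[\![\lambda,\iota_a\eta_t]\!],a'\rangle-\langle[\![\lambda,a]\!],\iota_{a'}\eta_t\rangle.$$
The bracket $[\lambda,\cdot]$ is the Lie derivative of the Jacobi algebroid $\mathcal B$:
$$[\lambda,\eta](a,a')=\nabla_\lambda(\eta(a,a'))-\eta(\operatorname{pr}_{\tilde A}[\![\lambda,a]\!],a')-\eta(a,\operatorname{pr}_{\tilde A}[\![\lambda,a']\!]).$$
Comparing the two formulas by means of (1) gives
$$d_{D_t}\lambda=d\lambda-[\lambda,\eta_t]=d\lambda+[\eta_t,\lambda].$$

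So $\eta_t$ is a gauge path exactly when $D_t$ is exact. By Corollary 7, this holds exactly when $R(\eta_t)$ is exact, that is, an inner isotopy.

**(e)** The induced map is well defined by (b) and (d), and it is onto by (a). Suppose $R(\eta)$ and $R(\eta')$ are inner isotopic. By (c) and (d), the isotopy lifts to a regular gauge path from $\eta$ to some $\eta''$ with $R(\eta'')=R(\eta')$. By (b), $\eta''$ and $\eta'$ are related by $\mathcal G$. ∎

## 7. Proof of Theorem 3

In both examples $L$ is trivial and $E$ is an ordinary Courant algebroid.

**(a)** Let $M$ be a point, $Y=\mathbb R^n$ and $0\ne\varphi\in\wedge^3Y^*$. Let $E=Y\oplus Y^*$ with bracket $[\![u+\xi,u'+\xi']\!]=\varphi(u,u',\cdot)$, and let $A=Y^*$. That $A$ has no Dirac complement in $E$ itself is noted in [ARZ].

For $B=Y$, we have $\mu_1=\mu_2=0$ and $\mu_3\ne0$. Suppose $f$ were an $L_\infty$ isomorphism from $\mathfrak l_Y$ to a dgla. The morphism relations in arities one and two force the differential and bracket of the target to vanish. The relation in arity three then gives $f_1\mu_3=0$, a contradiction. By Theorem T(2), the same holds for every complement $B$.

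Now let $V=\mathbb R^k$, and let $D$ be an involutive complement of $\tilde A$ near $0$. The space $D'=D|_0\cap(E\oplus V^*)$ has dimension at least $n$. Projection along $A\oplus V$ embeds it in $Y\oplus V^*$. So its image $Y'\subset Y$ has dimension $u\ge n-k$.

Take sections $\sigma_1,\sigma_2,\sigma_3$ of $D$ with $\sigma_i(0)\in D'$. Their anchors vanish at $0$. By (2), the value of $\langle[\![\sigma_1,\sigma_2]\!],\sigma_3\rangle$ at $0$ depends only on the vectors $\sigma_i(0)$. Computing with constant sections, it equals $\varphi$ evaluated on their images in $Y$. Since $D$ is involutive, $\varphi|_{Y'}=0$.

The pairs $(Y',\varphi)$ with $\dim Y'=u$ and $\varphi|_{Y'}=0$ form a manifold of dimension
$$u(n-u)+\binom n3-\binom u3.$$
For $u\ge1$, this is less than $\binom n3$ whenever $(u+1)(u+2)>6n$. So almost every $\varphi$ vanishes only on subspaces of dimension less than $\sqrt{6n}$. For such a $\varphi$ we get $k\ge n-u>n-\sqrt{6n}$.

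**(b)** Identify $TM$ and $T^*M$ with the trivial Euclidean plane bundle. The Lagrangian subbundles are
$$A_g=\{((1+g)u,(1-g)u):u\in\mathbb R^2\},\qquad g:M\to O(2).$$
Here $A=A_1$ and $A_g\cap A_h\cong\ker(g-h)$. Every $A_g$ is Dirac, because its Courant tensor is a $3$-form on a bundle of rank two.

The complements of $A$ are the subbundles $A_{e^{i\psi}}$ with $\psi:M\to(0,2\pi)$. If $A_{e^{i\phi}}$ is transverse to one of them, then $\phi-\psi$ avoids $2\pi\mathbb Z$. This forces $\max\phi-\min\phi<4\pi$. So if $\phi:M\to\mathbb R$ has oscillation at least $4\pi$, the deformation $A_{e^{it\phi}}$ ends at a structure transverse to no complement of $A$.

Stabilising by a trivial bundle replaces $g$ by $g\oplus1$. For $N\ge3$ we have $\pi_1SO(N)=\mathbb Z/2$ and $\pi_2SO(N)=0$. Hence $A_g\in\mathcal D_A$ if and only if $g$ takes values in $SO(2)$ and both of its winding numbers are even. The path components of the space of maps $M\to SO(2)$ are indexed by the pair of winding numbers. So $\mathcal D_A$ contains infinitely many components and omits infinitely many. ∎
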